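\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

\title{A short proof of the generalized Huygens principle\\ for a non--conservative compressible two--fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
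\maketitle

\noindent{\bf Abstract:} Wu, Wang and Zhang recently showed that small solutions of the generic viscous--capillary two-fluid model in $\R^3$ obey the generalized Huygens principle. We give a short, self-contained proof of their theorem, including global existence and uniqueness, under a slightly weaker decay assumption on the data. The main observation is that the wave profile in the theorem is comparable to the Poisson integral of an explicit radial measure. Poisson kernels and spherical measures can be convolved exactly, so all nonlinear wave interactions reduce to one elementary inequality. Green's function is estimated without expanding its eigenvalues, and the solution is constructed by a contraction in a weighted H\"older space.

\section{Introduction}

\subsection{Background and motivation}

When two fluids are mixed so finely that their interface cannot be followed, the flow is described by averaged equations in which both phases are present at every point. If the phases share one pressure, and viscosity and capillarity are retained, one arrives at the generic compressible two-fluid model
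\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t(\alpha^\pm\rho^\pm)+\dv(\alpha^\pm\rho^\pm\uu^\pm)=0,\\[1mm]
\partial_t(\alpha^\pm\rho^\pm\uu^\pm)+\dv(\alpha^\pm\rho^\pm\uu^\pm\otimes\uu^\pm)+\alpha^\pm\nabla P
=\dv(\alpha^\pm\tau^\pm)+\sigma^\pm\alpha^\pm\rho^\pm\nabla\Delta(\alpha^\pm\rho^\pm),\\[1mm]
\alpha^++\alpha^-=1,\qquad P=A^\pm(\rho^\pm)^{\bar\gamma^\pm},
\end{array}\right.
\end{equation}
for $x\in\R^3$ and $t>0$. The unknowns are the volume fractions $\alpha^\pm$, the densities $\rho^\pm$ and the velocities $\uu^\pm$. The viscous stresses are
\[
\tau^\pm=\mu^\pm(\nabla\uu^\pm+\nabla^T\uu^\pm)+\lambda^\pm(\dv\uu^\pm)I .
\]
The constants $A^\pm,\bar\gamma^\pm,\sigma^\pm,\mu^\pm$ are positive, and $2\mu^\pm+3\lambda^\pm\ge0$.

For special density-dependent viscosities, global weak solutions were constructed by Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG}, and decay rates of classical solutions were found by Cui--Wang--Yao--Zhu \cite{CWYZ}. Xu--Chi \cite{XC} studied the model in critical Besov spaces. For general constant coefficients, Li--Wang--Wu--Zhang \cite{LWWZ} proved global existence and optimal $L^2$ decay near equilibrium. They found that the fraction densities $\alpha^\pm\rho^\pm$ converge at the rate $(1+t)^{-1/4}$, whereas one linear combination of them converges at the rate $(1+t)^{-3/4}$.

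The \emph{generalized Huygens principle} is a finer statement. It bounds the solution pointwise by a wave that stays at the origin plus a wave that travels on the sound cone. For the compressible Navier--Stokes equations it goes back to Hoff--Zumbrun \cite{HZ} and Liu--Wang \cite{LW}; see also Liu--Noh \cite{LN}. For \eqref{model} it is due to Wu--Wang--Zhang \cite{WWZ}, who identified two new obstacles. \textbf{First}, the terms $\alpha^\pm\nabla P$ are not divergences, so no derivative can be moved from them onto Green's function. \textbf{Second}, Green's function contains a slowly decaying Riesz wave, with a symbol of size $|\xi|^{-1}e^{-|\xi|^2t}$.

The proof in \cite{WWZ} expands the four eigenvalues and eigenprojections of the compressible part and treats three frequency ranges. It then uses seven space-time convolution estimates. Three are quoted from \cite{LN}, and the others rest on a division of space-time into five regions with further subdivisions, as in Lin--Wang--Wu \cite{LinWW}. The highest derivatives are controlled by the Sobolev theory. The sequel \cite{WZ}, on unequal pressures, follows the same scheme, and we know of no other proof of the result of \cite{WWZ}.

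The purpose of this paper is to prove that result with one space-time convolution inequality and one fixed point argument. We use no result of \cite{WWZ} or \cite{LWWZ}, and no earlier estimate of a Green's function or of a wave interaction.

\subsection{Reformulation of system \eqref{model} and main result}

Let $R^\pm=\alpha^\pm\rho^\pm$ and $\m^\pm=R^\pm\uu^\pm$, and write $\rho^\pm(P)=(P/A^\pm)^{1/\bar\gamma^\pm}$. The last line of \eqref{model} reads
\begin{equation}\label{closure}
\frac{R^+}{\rho^+(P)}+\frac{R^-}{\rho^-(P)}=1 .
\end{equation}
For $R^\pm>0$ the left side decreases in $P$ from $\infty$ to $0$, with negative derivative. Hence $P,\rho^\pm,\alpha^\pm$ are smooth functions of $(R^+,R^-)\in(0,\infty)^2$. Differentiating \eqref{closure} gives
\begin{equation}\label{dP}
{\rm d}P=\mathcal C^2(\rho^-{\rm d}R^++\rho^+{\rm d}R^-),\qquad
\mathcal C^2=\frac{s_+^2s_-^2}{\alpha^-\rho^+s_+^2+\alpha^+\rho^-s_-^2},\qquad s_\pm^2=\frac{{\rm d}P}{{\rm d}\rho^\pm}.
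\end{equation}
With $\uu^\pm=\m^\pm/R^\pm$ in $\tau^\pm$, the Cauchy problem becomes
\begin{equation}\label{CP}
\left\{\begin{array}{l}
\partial_tR^\pm+\dv\m^\pm=0,\\[1mm]
\partial_t\m^\pm+\dv\Big(\dfrac{\m^\pm\otimes\m^\pm}{R^\pm}\Big)+\alpha^\pm\nabla P=\dv(\alpha^\pm\tau^\pm)+\sigma^\pm R^\pm\nabla\Delta R^\pm,\\[3mm]
(R^\pm,\m^\pm)|_{t=0}=(R_0^\pm,\m_0^\pm)\to(1,\mathbf 0)\quad\text{as }|x|\to\infty .
\end{array}\right.
\end{equation}
We write $\bar P,\bar\rho^\pm,\bar{\mathcal C}$ for the values at $R^+=R^-=1$. The sound speed is
\[
\cc=\bar{\mathcal C}\,\Big(\frac{\bar\rho^-}{\bar\rho^+}+\frac{\bar\rho^+}{\bar\rho^-}\Big)^{1/2},
\]
and the wave profile is
\begin{equation}\label{Phi}
\Phi(x,t)=(1+t)^{-1}\Big(1+\frac{|x|^2}{1+t}\Big)^{-1}+(1+t)^{-\frac32}\Big(1+\frac{(|x|-\cc t)^2}{1+t}\Big)^{-1}.
\end{equation}

\begin{theorem}\label{main}
There are $\varepsilon_*,C>0$, depending only on the coefficients in \eqref{model}, with the following property. Let $(R_0^\pm-1,\m_0^\pm)\in H^8(\R^3)\times H^7(\R^3)$ satisfy
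\begin{equation}\label{data}
|\partial_x^\gamma(R_0^\pm-1)|+|\partial_x^{\gamma'}\m_0^\pm|\le\varepsilon_0(1+|x|^2)^{-r},\qquad|\gamma|\le4,\quad|\gamma'|\le3,
\end{equation}
with $r\ge\frac74$ and $\varepsilon_0\le\varepsilon_*$. Then \eqref{CP} has a unique global solution with $R^\pm>0$ and $(R^\pm-1,\m^\pm)\in C([0,\infty);H^8\times H^7)$. For all $x\in\R^3$ and $t\ge0$,
\begin{align}
|R^\pm-1|&\le C\varepsilon_0\,\Phi(x,t),\label{est1}\\
|\nabla R^\pm|+|\m^\pm|&\le C\varepsilon_0(1+t)^{-\frac12}\Phi(x,t),\label{est2}\\
|\bar\rho^-(R^+-1)+\bar\rho^+(R^--1)|+|\rho^\pm-\bar\rho^\pm|&\le C\varepsilon_0(1+t)^{-\frac12}\Phi(x,t).\label{est3}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{WWZ}, which has the same estimates and assumes either \eqref{data} with $r>\frac{19}{10}$ or compact support. Smallness of the data is implicit in that statement and is used in its proof. Small compactly supported data are covered here: if the support lies in $\{|x|\le L\}$, Sobolev's inequality gives \eqref{data} with $r=2$ and $\varepsilon_0=C_L\|(R_0^\pm-1,\m_0^\pm)\|_{H^8\times H^7}$.
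\end{remark}

\begin{remark}
The $H^8\times H^7$ norm need not be small. Its finiteness is used only to show that the solution stays in that space. Uniqueness holds in the larger class of solutions with $(R^\pm-1,\m^\pm)\in L^\infty(0,T;H^3\times H^2)$ and $\inf R^\pm>0$.
\end{remark}

We now describe the proof and the origin of its ingredients. Put
\begin{equation}\label{vars}
n^\pm=R^\pm-1,\qquad q=\bar\rho^-n^++\bar\rho^+n^-,\qquad V=(q,\nabla n,\m),\qquad W=(n,V),
\end{equation}
where $n=(n^+,n^-)$ and $\m=(\m^+,\m^-)$. The vector $V$ consists of the quantities controlled by the linearized energy. Our ansatz is
\[
|n|\lesssim\Phi,\qquad|V|\lesssim(1+t)^{-\frac12}\Phi,\qquad|\nabla V|+|\nabla^2V|\lesssim(1+t)^{-1}\Phi .
\]
Under it every nonlinear term is $O((1+t)^{-1}\Phi^2)$, whether or not it is a divergence. For the pressure terms this holds because they always contain $q$. That observation is taken from \cite{WWZ}, and the faster decay of $q$ appears in \cite{LWWZ}. The low frequency part of Green's function obeys the same three bounds as the ansatz. All wave interactions are therefore covered by
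\begin{equation}\label{key}
\int_0^t\frac{\Phi(t-s)}{1+t-s}*\frac{\Phi(s)^2}{1+s}\,ds\lesssim\frac{\Phi(t)}{1+t}.
\end{equation}

The reduction to \eqref{key} and the proof of \eqref{key} are the main contributions of this paper. Let $p_a$ be the Poisson kernel and $\Omega_b$ the uniform probability measure on the sphere $|x|=b$. We observe that
\[
\Phi(t)\approx p_{\sqrt{1+t}}*\big(|x|^{-2}+t\,\Omega_{\cc t}\big),
\]
and that $\Phi^2$ has a majorant of the same kind. The law $p_a*p_b=p_{a+b}$ takes care of the widths and tails of all the waves at once. What remains is the convolution of two spheres, given by the classical formula for iterated spherical means \cite{John}.

The other tools are known, and we prove what we need of them. Decay in Fourier space comes from an energy with a cross term, in the manner of Shizuta--Kawashima \cite{SK}. The acoustic oscillation is removed with total eigenprojections \cite{Kato}; compare their use in \cite{BHN}. It is then estimated by Kirchhoff's formula, as in \cite{HZ,LW}. At high frequency, capillarity makes the system parabolic, as exploited by Danchin--Desjardins \cite{DD} for one fluid and in \cite{XC} for two. The dyadic proof of Schauder estimates then recovers the two derivatives lost in the nonlinearity.

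\medskip
\noindent\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The constant $\theta>0$ may decrease from line to line. Convolution is in $x$ only, $f(t)=f(\cdot,t)$, and $\hat f(\xi)=\cF f(\xi)=\int e^{-\ii x\cdot\xi}f\,dx$.

Passing to the variables $\cc t$ and $\m/\cc$ divides $A^\pm,\sigma^\pm$ by $\cc^2$ and $\mu^\pm,\lambda^\pm$ by $\cc$. It changes only the constants in Theorem \ref{main}. \emph{We therefore assume $\cc=1$.} Then
\[
\Phi=\cD+a^{-1}\cH,\qquad a=\sqrt{1+t},\qquad\cD=\frac1{a^2+|x|^2},\qquad\cH=\frac1{a^2+(|x|-t)^2}.
\]
From now on $a$ always stands for $\sqrt{1+t}$.

\section{Green's function}

\subsection{Linearization and reformulation}

In terms of $U=(n,\m)$, system \eqref{CP} is
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_tn^\pm+\dv\m^\pm=0,\\[1mm]
\partial_t\m^\pm+\nabla(Bn)^\pm-\nu_1^\pm\Delta\m^\pm-\nu_2^\pm\nabla\dv\m^\pm-\sigma^\pm\nabla\Delta n^\pm=F^\pm,
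\end{array}\right.
\end{equation}
where $F=F(U)$ collects the remaining terms and
\[
\nu_1^\pm=\frac{\mu^\pm}{\bar\rho^\pm}>0,\qquad\nu_2^\pm=\frac{\mu^\pm+\lambda^\pm}{\bar\rho^\pm}>0,\qquad
B=\bar{\mathcal C}^2\begin{pmatrix}\bar\rho^-/\bar\rho^+&1\\1&\bar\rho^+/\bar\rho^-\end{pmatrix}.
\]
Note that $(Bn)^\pm=\bar{\mathcal C}^2q/\bar\rho^\pm$. The matrix $B$ is symmetric, of rank one and of trace $\cc^2=1$, so it is an orthogonal projection.

\begin{lemma}\label{structure}
Each component of $F(U)$ is a finite sum of terms of the forms
\begin{equation}\label{types}
g(n)\,n\,\nabla^2V,\qquad g(W)\,n\,\nabla V,\qquad g(W)\,V\,\nabla V,\qquad g(W)\,V\,V .
\end{equation}
Here $g$ is smooth on $\{n^\pm>-1\}$, and each other factor stands for one of its components. Moreover $P-\bar P=h(n)q$ with $h$ smooth.
\end{lemma}

\begin{proof}
By \eqref{closure} and $1/\bar\rho^++1/\bar\rho^-=1$,
\[
\frac q{\bar\rho^+\bar\rho^-}=\sum_\pm R^\pm\Big(\frac1{\rho^\pm(\bar P)}-\frac1{\rho^\pm(P)}\Big).
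\]
The right side is $P-\bar P$ times a smooth positive function of $n$. Thus $P-\bar P=h(n)q$, and $h(0)=\bar{\mathcal C}^2$ by \eqref{dP}. Consequently
\[
\alpha^\pm\nabla P-\nabla(Bn)^\pm=\big[(\alpha^\pm h)(n)-(\alpha^\pm h)(0)\big]\nabla q+\alpha^\pm q\,h'(n)\nabla n,
\]
which is of the second and fourth types. Capillarity contributes $\sigma^\pm n^\pm\nabla\Delta n^\pm$. Since $\alpha^\pm/R^\pm=1/\rho^\pm$, the top order viscous remainder consists of terms $(1/\rho^\pm-1/\bar\rho^\pm)\nabla^2\m^\pm$. Both are of the first type. All other viscous and convective terms are smooth functions of $n$ times one of
\[
\nabla n\,\nabla\m,\qquad\m\,\nabla^2n,\qquad\m\,\nabla\m,\qquad\m\,\nabla n\,\nabla n,\qquad\m\,\m\,\nabla n ,
\]
and these are of the third and fourth types.
\end{proof}

\subsection{Energy variables}

We now regard $F$ in \eqref{lin} as given. Write $\xi=\eta\omega$ with $\eta=|\xi|>0$, and set
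\[
\Sigma=\operatorname{diag}(\sigma^+,\sigma^-),\qquad Q=B+\eta^2\Sigma,\qquad(\cN\hat\m)^\pm=\nu_1^\pm\hat\m^\pm+\nu_2^\pm\omega(\omega\cdot\hat\m^\pm).
\]
Products with $\xi$ or $\omega$ are taken phase by phase, so that $\xi\cdot\hat\m\in\mathbb C^2$ and $\xi\hat n\in\mathbb C^6$. Then \eqref{lin} reads
\begin{equation}\label{ode}
\partial_t\hat n=-\ii\,\xi\cdot\hat\m,\qquad\partial_t\hat\m=-\ii\,\xi\,Q\hat n-\eta^2\cN\hat\m+\hat F .
\end{equation}
Introduce $v=M\hat n$ and $Z=(v,\hat\m)$, where, with $\langle\eta\rangle=(1+\eta^2)^{1/2}$,
\[
M=(B+\eta^2I)^{1/2}=\langle\eta\rangle B+\eta(I-B),\qquad J:=\eta M^{-1}=\frac\eta{\langle\eta\rangle}B+I-B .
\]
We obtain $\partial_tZ=\cL Z+(0,\hat F)$, where $\cL=\eta\cA(\eta,\omega)$ and
\begin{equation}\label{A}
\cA(\eta,\omega)Z=\Big(-\ii M(\omega\cdot\hat\m),\ -\ii\,\omega\big(\langle\eta\rangle^{-1}B+\eta\Sigma J\big)v-\eta\cN\hat\m\Big).
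\end{equation}
The matrix $\cA$ is smooth on $[0,\infty)\times\mathbb S^2$, including $\eta=0$.

We say that a matrix $g(\xi)$ has \emph{order $k$} if $|\partial_\xi^\gamma g|\le C_\gamma|\xi|^{k-|\gamma|}$ for all $\gamma$ and $\xi\ne0$. A smooth function of $(\eta,\omega)\in[0,\eta_0]\times\mathbb S^2$ has order $0$ on $|\xi|\le\eta_0$. We write $g(\xi,t)\in\cS^k$ if, for some $\theta>0$,
\[
|\partial_\xi^\gamma g(\xi,t)|\le C_\gamma|\xi|^{k-|\gamma|}e^{-\theta|\xi|^2t}\qquad\text{for all }\gamma,\ \xi\ne0,\ t\ge0 .
\]

Recall that $Bn$ is $q$ times a fixed nonzero vector. The identities
\[
v=\langle\eta\rangle^{-1}B\hat n-\ii J(\omega\cdot\widehat{\nabla n}),\qquad B\hat n=\langle\eta\rangle^{-1}Bv,\qquad\widehat{\nabla n}=\ii\,\omega Jv
\]
give matrices $E,E'$ of order $0$, acting as the identity on $\hat\m$, such that $Z=E\hat V$ and $\hat V=E'Z$. Let $\pr Z=v$. The solution of \eqref{lin} is then
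\begin{equation}\label{duhamel}
W(t)=G(t)*V_0+\int_0^tG(t-s)*(0,0,F(s))\,ds,
\end{equation}
where Green's function $G$ has the two blocks of rows $G_n$ and $G_V$ given by
\begin{equation}\label{G}
\hat G_n=M^{-1}\pr e^{t\cL}E,\qquad\hat G_V=E'e^{t\cL}E .
\end{equation}

\begin{lemma}\label{decay}
For all $\xi\neq0$ and $t\ge0$, one has $|e^{t\cL(\xi)}|\lesssim e^{-\theta|\xi|^2t}$.
\end{lemma}

\begin{proof}
Take $F=0$ in \eqref{ode}, and put $\mathcal E=\langle Q\hat n,\hat n\rangle+|\hat\m|^2$ and $\mathcal K=\operatorname{Re}\langle\hat\m,\ii\xi\hat n\rangle$. As quadratic forms, $Q\approx M^2\ge\eta^2I$. Hence $\mathcal E\approx|Z|^2$ and $|\mathcal K|\lesssim\mathcal E$. Moreover,
\begin{align*}
\partial_t\mathcal E&=-2\eta^2\langle\cN\hat\m,\hat\m\rangle\le-2\min(\nu_1^+,\nu_1^-)\,\eta^2|\hat\m|^2,\\
\partial_t\mathcal K&=-\eta^2\langle Q\hat n,\hat n\rangle-\eta^2\operatorname{Re}\langle\cN\hat\m,\ii\xi\hat n\rangle+|\xi\cdot\hat\m|^2
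\le-\tfrac12\eta^2\langle Q\hat n,\hat n\rangle+C\eta^2|\hat\m|^2 .
\end{align*}
For a small fixed $\epsilon>0$ we get $\mathcal E+\epsilon\mathcal K\approx|Z|^2$ and $\partial_t(\mathcal E+\epsilon\mathcal K)\le-2\theta\eta^2(\mathcal E+\epsilon\mathcal K)$.
\end{proof}

\subsection{Acoustic part}

\begin{lemma}\label{symbol}
One has $\hat G=g_0+e^{\ii t|\xi|}g_1+e^{-\ii t|\xi|}g_{-1}$, where $g_{\pm1}\in\cS^0$ vanish for $|\xi|\ge1$, the $V$-rows of $g_0$ lie in $\cS^0$, and the $n$-rows of $g_0$ lie in $\cS^{-1}$.
\end{lemma}

\begin{proof}
We start with a general fact. Suppose that, on some open set of frequencies, $L(\xi)$ has order $2$ and $|e^{tL}|\lesssim e^{-\theta\eta^2t}$. Then $e^{tL}$ satisfies the bounds of $\cS^0$ there. Indeed, for $\gamma\neq0$,
\[
\partial_\xi^\gamma e^{tL}=\sum_{0\ne\gamma'\le\gamma}\binom\gamma{\gamma'}\int_0^te^{(t-s)L}\,(\partial_\xi^{\gamma'}L)\,\partial_\xi^{\gamma-\gamma'}e^{sL}\,ds ,
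\]
and induction gives $|\partial_\xi^\gamma e^{tL}|\lesssim\eta^{-|\gamma|}(1+\eta^2t)^{|\gamma|}e^{-\theta\eta^2t}$. By \eqref{A} and Lemma \ref{decay}, this applies to $L=\cL$ whenever $\eta$ is bounded away from zero.

Near zero we first remove the first order part of $\cL$. We have
\[
\ii\cA(0,\omega)Z=\big(B(\omega\cdot\hat\m),\ \omega Bv\big).
\]
This matrix is real symmetric and equals its own cube. So $\cA(0,\omega)$ is diagonalizable with eigenvalues $\ii j$, $j\in\{-1,0,1\}$. By compactness there is $\eta_0\in(0,1]$ such that, for $\eta\le\eta_0$, the spectrum of $\cA(\eta,\omega)$ is within distance $\frac14$ of these three points. The projections
\[
\Pi_j(\eta,\omega)=\frac1{2\pi\ii}\oint_{|z-\ii j|=1/3}(z-\cA(\eta,\omega))^{-1}\,dz
\]
are smooth on $[0,\eta_0]\times\mathbb S^2$. They commute with $\cA$, annihilate one another and sum to $I$. Put
\[
L=\eta\,(\cA-\ii\Pi_1+\ii\Pi_{-1}).
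\]
The bracket is smooth and vanishes at $\eta=0$, so $L$ has order $2$. Also
\[
e^{tL}=\sum_je^{-\ii jt\eta}\,\Pi_je^{t\cL},\qquad e^{t\cL}=\sum_je^{\ii jt\eta}\,\Pi_je^{tL}.
\]
By the first identity $e^{tL}$ inherits the bound of Lemma \ref{decay}, so it satisfies the bounds of $\cS^0$ for $\eta<\eta_0$. Choose $\zeta\in C_c^\infty(\{|\xi|<\eta_0\})$ equal to $1$ near $0$. The second identity gives
\[
e^{t\cL}=(1-\zeta)e^{t\cL}+\sum_je^{\ii jt\eta}\,\zeta\,\Pi_je^{tL},\qquad(1-\zeta)e^{t\cL}\in\cS^0,\quad\zeta\,\Pi_je^{tL}\in\cS^0 .
\]

Insert this into \eqref{G}. Since $E,E'$ have order $0$ and $M^{-1}=\eta^{-1}J$ has order $-1$, it remains only to show that
\[
M^{-1}\pr\Pi_{\pm1}=\langle\eta\rangle^{-1}B\pr\Pi_{\pm1}+\eta^{-1}(I-B)\pr\Pi_{\pm1}
\]
has order $0$. The range of $\Pi_{\pm1}(0,\omega)$ lies in the range of $\cA(0,\omega)$, on which $(I-B)\pr$ vanishes. Hence the last term is smooth up to $\eta=0$.
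\end{proof}

\section{Pointwise space-time behavior of Green's function}

Fix $\chi\in C_c^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\le1$, and put $\psi_j(\xi)=\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$ for $j\in\mathbb Z$. We split
\[
G=G^l+\sum_{j\ge1}G^j,\qquad\hat G^l=\chi\hat G,\qquad\hat G^j=\psi_j\hat G .
\]
For $g\in\cS^k$, integration by parts on the annulus $|\xi|\approx2^j$ gives, for every $N$,
\begin{equation}\label{block}
|\cF^{-1}(\psi_jg)(x,t)|\le C_N2^{j(3+k)}e^{-\theta4^jt}(1+2^j|x|)^{-N}.
\end{equation}

\subsection{Low frequency part}

\begin{lemma}\label{low}
For every $k\ge0$,
\[
|\nabla^kG_n^l|\lesssim(1+t)^{-\frac k2}\Phi,\qquad|\nabla^kG_V^l|\lesssim(1+t)^{-\frac{k+1}2}\Phi .
\]
\end{lemma}

\begin{proof}
Each derivative raises the order of a symbol by one. By Lemma \ref{symbol} it suffices to prove, for $g\in\cS^k$, that
\begin{equation}\label{two}
|\cF^{-1}(\chi g)|\lesssim a^{-k-1}\cD\quad(k\ge-1),\qquad
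|\cF^{-1}(e^{\pm\ii t|\xi|}\chi g)|\lesssim a^{-k-2}\cH\quad(k\ge0).
\end{equation}
Let $K=\cF^{-1}(\chi g)$. For $j\le0$ we have $e^{-\theta4^jt}\lesssim(1+2^ja)^{-N}$. Summing \eqref{block} with $N>3+k$, we find
\begin{equation}\label{K}
|K(x)|\lesssim\sum_{j\le0}2^{j(3+k)}\big(1+2^j(a+|x|)\big)^{-N}\lesssim(a+|x|)^{-3-k}.
\end{equation}
This implies the first bound in \eqref{two}.

For the second, recall that $t\hat\Omega_t=\sin(t|\xi|)/|\xi|$. Thus $e^{\pm\ii t|\xi|}=\partial_t(t\hat\Omega_t)\pm\ii|\xi|\,t\hat\Omega_t$, which is Kirchhoff's formula. With $\Lambda=(-\Delta)^{1/2}$, it yields
\[
|\cF^{-1}(e^{\pm\ii t|\xi|}\chi g)|\le\Omega_t*\big(|K|+t|\nabla K|+t|\Lambda K|\big).
\]
The bound \eqref{K} holds for $\nabla K$ and $\Lambda K$ with $k+1$ in place of $k$. So for $k\ge0$ and $|y-x|=t$,
\[
\big(|K|+t|\nabla K|+t|\Lambda K|\big)(y)\lesssim a^{-k}\,\frac{1+t+|x|}{(a^2+|y|^2)^2}.
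\]
By \eqref{means}, the mean of $(a^2+|y|^2)^{-2}$ over that sphere is $\cH/(a^2+(|x|+t)^2)\approx(1+t+|x|)^{-2}\cH$. Since $1+t+|x|\ge a^2$, the second bound follows.
\end{proof}

\subsection{High frequency part}

For $\kappa\in\{\frac12,\frac32,\frac52\}$, let $|f|_\kappa(x)$ be the H\"older norm of $f$ in $C^{\kappa-\frac12,\frac12}$ on the unit ball centered at $x$. Put $\Psi=(1+t)^{-1}\Phi$. The definitions of $\cD$ and $\cH$ and the triangle inequality give
\begin{equation}\label{temper}
\Psi(y,s)\lesssim(1+|x-y|)^2(1+|t-s|)^4\,\Psi(x,t).
\end{equation}

\begin{lemma}\label{high}
Let $0\le s\le t$, and suppose that $|f|_\kappa\le\Psi(s)$ on $\R^3$. Then for $j\ge1$ and $0\le k\le3$,
\[
|\nabla^kG^j(t-s)*f|\lesssim2^{j(k-\kappa)}e^{-\theta4^j(t-s)}\,\Psi(t).
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $T(y)$ be the Taylor polynomial of degree $\kappa-\frac12$ of $y\mapsto f(x-y)$ at $y=0$. Then
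\[
|f(x-y)-T(y)|\lesssim|y|^\kappa(1+|y|)^2\,\Psi(x,s).
\]
This is Taylor's theorem for $|y|<1$, and follows term by term from \eqref{temper} for $|y|\ge1$. All moments of $\nabla^kG^j$ vanish, because its Fourier transform vanishes near $0$. We may therefore subtract $T(y)$ in the convolution. By Lemma \ref{symbol}, $\hat G$ satisfies the bounds of $\cS^0$ for $|\xi|\ge1$. Hence \eqref{block} bounds the convolution at $x$ by $C2^{j(k-\kappa)}e^{-\theta4^j(t-s)}\Psi(x,s)$. Finally, \eqref{temper} lets us replace $\Psi(x,s)$ by $\Psi(x,t)$ at the cost of halving $\theta$.
\end{proof}

\section{Pointwise estimates for the nonlinear system}

Let $X$ be the Banach space of pairs $U=(n,\m)$ such that $n,V,\nabla V,\nabla^2V$ are continuous on $\R^3\times[0,\infty)$ and
\[
\|U\|_X=\sup_{x,t}\ \Phi^{-1}\Big\{|n|_{\frac12}+(1+t)^{\frac12}|V|_{\frac12}+(1+t)|\nabla V|_{\frac32}\Big\}<\infty .
\]
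Let $Y$ be the space of continuous $F$ with
\[
\|F\|_Y=\sup_{x,t}\ (1+t)\,\Phi^{-2}\,|F|_{\frac12}<\infty .
\]
We first show that the solution \eqref{duhamel} of the linear problem, with data satisfying \eqref{data} and a given $F\in Y$, obeys
\begin{equation}\label{linear}
\|U\|_X\le C_0\big(\varepsilon_0+\|F\|_Y\big).
\end{equation}
By Lemma \ref{low}, each low frequency kernel $K$ that we need satisfies $|K|\lesssim(1+t)^{-d}\Phi$, where
\begin{equation}\label{list}
d=0\ \text{ for }G_n^l,\ \nabla G_n^l;\qquad d=\tfrac12\ \text{ for }G_V^l;\qquad d=1\ \text{ for }\nabla^kG_V^l,\ \ 1\le k\le3 .
\end{equation}

\medskip
\noindent\textbf{Initial propagation.}
Assumption \eqref{data} controls three derivatives of $V_0$, so $|V_0|_{\frac52}\lesssim\varepsilon_0(1+|x|)^{-7/2}\lesssim\varepsilon_0\Psi(0)$. Lemmas \ref{initial} and \ref{high} give, for $k\le3$,
\begin{equation}\label{ip}
|K(t)*V_0|\lesssim\varepsilon_0(1+t)^{-d}\Phi(t),\qquad|\nabla^kG^j(t)*V_0|\lesssim\varepsilon_02^{j(k-\frac52)}\Psi(t).
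\end{equation}

\medskip
\noindent\textbf{Nonlinear coupling.}
We write $F$ for $(0,0,F)$. Since $d\le1$, we have $(1+t-s)^{-d}\le(1+t)^{1-d}(1+t-s)^{-1}$. So \eqref{key}, which is proved in Lemma \ref{interaction}, gives
\begin{equation}\label{nc1}
\int_0^t|K(t-s)*F(s)|\,ds\lesssim\|F\|_Y(1+t)^{-d}\Phi(t).
\end{equation}
Since $\Phi\le2$, we also have $|F(s)|_{\frac12}\le2\|F\|_Y\Psi(s)$. Lemma \ref{high} and $\int_0^te^{-\theta4^j(t-s)}ds\lesssim4^{-j}$ give, for $k\le3$,
\begin{equation}\label{nc2}
\int_0^t|\nabla^kG^j(t-s)*F(s)|\,ds\lesssim\|F\|_Y2^{j(k-\frac52)}\Psi(t).
\end{equation}

Split $W=W^l+\sum_{j\ge1}W^j$ in the same way as $G$, and let $\epsilon=\varepsilon_0+\|F\|_Y$. Each piece has compact frequency support and is continuous in $t$ with values in $L^2$, so all its spatial derivatives are continuous in $(x,t)$. By \eqref{temper}, $\Phi(t)$ varies by a bounded factor on unit balls. Hence \eqref{list}--\eqref{nc1} bound the contribution of $W^l$ to $\|U\|_X$ by $C\epsilon$. By \eqref{ip} and \eqref{nc2}, for $k\le2$ the series $\sum_j\nabla^kW^j$ converges uniformly and is $O(\epsilon\Psi)$. For $y,y'$ in the unit ball centered at $x$, the cases $k=2,3$ give
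\[
\sum_{j\ge1}|\nabla^2W^j(y,t)-\nabla^2W^j(y',t)|\lesssim\epsilon\Psi(x,t)\sum_{j\ge1}\min\big(2^{-\frac j2},2^{\frac j2}|y-y'|\big)\lesssim\epsilon\Psi(x,t)\,|y-y'|^{\frac12}.
\]
Thus $|\sum_jW^j|_{\frac52}\lesssim\epsilon(1+t)^{-1}\Phi$, and \eqref{linear} is proved.

Now let $\|U\|_X,\|U'\|_X\le\frac14$, so that $|W|,|W'|\le\frac12$. In each product in \eqref{types}, the weights of the two factors following $g$ multiply to at most $(1+t)^{-1}\Phi^2$. Moreover $|f_1f_2|_{\frac12}\lesssim|f_1|_{\frac12}|f_2|_{\frac12}$ and $|g(W)-g(W')|_{\frac12}\lesssim|W-W'|_{\frac12}$. Lemma \ref{structure} therefore gives
\begin{equation}\label{lip}
F(0)=0,\qquad\|F(U)-F(U')\|_Y\lesssim\big(\|U\|_X+\|U'\|_X\big)\|U-U'\|_X .
\end{equation}

Let $\mathcal TU$ be the solution of \eqref{lin} with the given data and source $F(U)$. By \eqref{linear} and \eqref{lip}, $\mathcal T$ is a contraction of the ball $\|U\|_X\le2C_0\varepsilon_0$ if $\varepsilon_*$ is small. Its fixed point is a global classical solution of \eqref{CP} with $R^\pm\ge\frac12$. The bound on $\|U\|_X$ contains \eqref{est1}, \eqref{est2} and the estimate of $q$ in \eqref{est3}. The rest of \eqref{est3} follows from $|\rho^\pm-\bar\rho^\pm|\lesssim|P-\bar P|\lesssim|q|$.

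\medskip
\noindent\textbf{Regularity and uniqueness.}
Both follow from one $L^2$ estimate for \eqref{lin}. If $F=0$, Lemma \ref{decay} gives $|\hat V(t)|\lesssim e^{-\theta\eta^2t}|\hat V_0|$, and we may take $\theta\le\frac12$. Using $|\hat n|\le|\hat V|$ for $\eta\ge1$ and $|\partial_t\hat n|\le|\hat V|$ for $\eta\le1$, we obtain $|\hat W(t)|\lesssim e^{2t-\theta\eta^2t}|\hat W_0|$. For general $F$ and $\beta\ge4$, Duhamel's formula then gives
\[
e^{-\beta t}|\hat W(t)|\lesssim e^{-\theta(\beta+\eta^2)t}|\hat W_0|+\int_0^te^{-\theta(\beta+\eta^2)(t-s)}e^{-\beta s}|\hat F(s)|\,ds .
\]
By Young's inequality in $t$ and Plancherel's theorem, uniformly in $\beta\ge4$ and $T\le\infty$,
\begin{equation}\label{L2}
\|e^{-\beta t}(\beta-\Delta)W\|_{L^2(0,T;H^k)}\lesssim\|(\beta-\Delta)^{\frac12}W_0\|_{H^k}+\|e^{-\beta t}F\|_{L^2(0,T;H^k)} .
\end{equation}
By Lemma \ref{structure} we can write $F(U)=\sum_{|\gamma|\le2}\phi_\gamma(W)\partial^\gamma V$. Here $\phi_\gamma$ is smooth, $\phi_\gamma(0)=0$, and $\phi_\gamma$ depends only on $n$ when $|\gamma|=2$.

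For regularity we use the standard product and composition inequalities \cite[Chapter 2]{BCD}:
\[
\|f_1f_2\|_{H^6}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^6}+\|f_1\|_{H^6}\|f_2\|_{L^\infty},\qquad\|\phi_\gamma(W)\|_{H^6}\lesssim\|W\|_{H^6}\ \text{ if }|W|\le\tfrac12 .
\]
On our ball in $X$, the functions $W,\nabla V,\nabla^2V$ are $O(\varepsilon_0)$, so $\|F(U)\|_{H^6}\lesssim\varepsilon_0\|W\|_{H^8}$. Let $b_i$ be the norm of $e^{-4t}W$ in $L^2(0,\infty;H^8)$ for the iterate $\mathcal T^i0$. Then \eqref{L2} with $k=6$ and $\beta=4$ gives
\[
b_{i+1}\le C\|W_0\|_{H^7}+C\varepsilon_0b_i .
\]
For small $\varepsilon_*$ the $b_i$ are bounded. So the fixed point has $W\in L^2(0,T;H^8)$ for every finite $T$, and the equations give $\partial_tW\in L^2(0,T;H^6)$. These two properties imply $W\in C([0,T];H^7)$, that is, $U\in C([0,\infty);H^8\times H^7)$.

For uniqueness, let $U'\in L^\infty(0,T;H^3\times H^2)$ be another solution with the same data and with fraction densities bounded away from zero. Then $W'\in L^\infty(0,T;H^2)$ is bounded. The difference $\tilde U=U-U'$ solves \eqref{lin} with zero data and source
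\[
\tilde F=\sum_{|\gamma|\le2}\Big\{\phi_\gamma(W)\partial^\gamma\tilde V+\big(\phi_\gamma(W)-\phi_\gamma(W')\big)\partial^\gamma V'\Big\}.
\]
Estimate the last product in $L^\infty\times L^2$ if $|\gamma|=2$, and in $L^6\times L^3$ otherwise. Since $\nabla\tilde n$ is a component of $\tilde W$, we have $\|\tilde n\|_{L^\infty}+\|\tilde W\|_{L^6}\lesssim\|\tilde W\|_{H^1}$. With $C'$ depending on $U'$, it follows that
\[
\|\tilde F\|_{L^2}\le C\varepsilon_0\|\nabla^2\tilde W\|_{L^2}+C'\|\tilde W\|_{H^1}\le\big(C\varepsilon_0+C'\beta^{-\frac12}\big)\|(\beta-\Delta)\tilde W\|_{L^2}.
\]
Since $\varepsilon_0$ is small, \eqref{L2} with $k=0$ and $\beta$ large gives $\tilde W=0$. This completes the proof of Theorem \ref{main}.\qed

\section{Appendix: Analytic tools}

Here we prove the two convolution inequalities used in Section 4. For $b>0$ let
\[
p_b(x)=\frac b{\pi^2(b^2+|x|^2)^2},\qquad\hat p_b(\xi)=e^{-b|\xi|},
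\]
be the Poisson kernel of $\R^3$. Recall that $\Omega_b$ is the uniform probability measure on $|x|=b$, and let $\delta$ be the Dirac mass at $0$. We have
\begin{equation}\label{semigroup}
p_b*p_{b'}=p_{b+b'},\qquad p_b*|x|^{-2}=(b^2+|x|^2)^{-1}.
\end{equation}
The second identity follows from the first, because $(b^2+|x|^2)^{-1}=2\pi^2\int_b^\infty p_{b'}(x)\,db'$ for $b\ge0$. It is also clear from the formula for $p_b$ that
\begin{equation}\label{harnack}
p_{b'}(x-y)\approx p_b(x)\qquad\text{if }b\le b'\le2b\text{ and }|y|\le2b .
\end{equation}

The cosine $u$ of the angle between a fixed vector and a uniformly distributed direction in $\R^3$ is uniform on $[-1,1]$. Integrating powers of $b^2+|x|^2+s^2-2s|x|u$ in $u$, we find
\begin{equation}\label{means}
\begin{aligned}
\Omega_s*\frac1{(b^2+|x|^2)^2}&=\frac1{\big(b^2+(|x|-s)^2\big)\big(b^2+(|x|+s)^2\big)},\\
\Omega_s*\frac1{b^2+|x|^2}&=\frac1{4s|x|}\log\Big(1+\frac{4s|x|}{b^2+(|x|-s)^2}\Big).
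\end{aligned}
\end{equation}
For the same reason, $|x|^2$ is uniform on $[(b-s)^2,(b+s)^2]$ under the radial measure $\Omega_b*\Omega_s$. This and polar coordinates give
\begin{equation}\label{spheres}
\Omega_b*\Omega_s=\frac{\mathbf 1_{\{|b-s|\le|x|\le b+s\}}}{8\pi bs|x|}\,dx,\qquad\int_0^\infty\varphi(b)\,\Omega_b\,db=\frac{\varphi(|x|)}{4\pi|x|^2}\,dx .
\end{equation}

\begin{lemma}\label{profile}
With $a=\sqrt{1+t}$,
\[
\Phi(t)\approx p_a*\big(|x|^{-2}+t\,\Omega_t\big),\qquad\Phi(t)^2\lesssim a^{-1}p_a*(\delta+\Omega_t),\qquad p_a*\Phi(t)\approx\Phi(t).
\]
\end{lemma}

\begin{proof}
We have $p_a*|x|^{-2}=\cD$ and $a^{-1}p_a\approx\cD^2$. By \eqref{means},
\[
p_a*\Omega_t\approx a\,(1+t+|x|)^{-2}\,\cH .
\]
In particular $t\,p_a*\Omega_t\lesssim a^{-1}\cH$ everywhere. If $t\le1$ or $|x|\ge2t$, then $\Phi\approx\cD$, and the first two claims follow. Otherwise $p_a*\Omega_t\approx a^{-3}\cH$, and they follow from $t\approx a^2$ and $(a^{-1}\cH)^2\le a^{-4}\cH$. The third claim follows from the first, since $p_a*p_a=p_{2a}\approx p_a$.
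\end{proof}

\begin{lemma}[Initial propagation]\label{initial}
For all $t\ge0$, one has $\Phi(t)*(1+|x|)^{-7/2}\lesssim\Phi(t)$.
\end{lemma}

\begin{proof}
We have $(1+|x|)^{-7/2}\lesssim\int_1^\infty b^{-3/2}p_b(x)\,db$, since $p_b(x)\approx b^{-3}$ for $1+|x|\le b\le2(1+|x|)$. By Lemma \ref{profile}, \eqref{semigroup} and \eqref{means},
\[
p_b*\Phi(t)\approx p_{a+b}*\big(|x|^{-2}+t\,\Omega_t\big)\le\cD+\frac{t(a+b)}{(a+b)^2+t^2}\,\cH .
\]
The fraction is at most $1$, and it is $O((a+b)/a^2)$ because $t\le a^2$ and $a^2+t^2\approx a^4$. So it is $O(a^{-1}+\min(1,b/a^2))$. Integrate against $b^{-3/2}db$ over $[1,\infty)$ and use $\int_0^\infty b^{-3/2}\min(1,b/a^2)\,db=4/a$.
\end{proof}

\begin{lemma}[Wave interaction]\label{interaction}
Inequality \eqref{key} holds; that is, for all $t\ge0$,
\[
\mathcal I:=\int_0^t\frac{1+t}{(1+t-s)(1+s)}\ \Phi(t-s)*\Phi(s)^2\,ds\lesssim\Phi(t).
\]
\end{lemma}

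\begin{proof}
Put $\ell=\min(s,t-s)$ and
\[
f(s)=(1+\ell)^{-1}(1+s)^{-\frac12}\le(1+\ell)^{-\frac32}.
\]
The fraction in $\mathcal I$ is at most $2/(1+\ell)$. Apply Lemma \ref{profile} to both factors. The two Poisson kernels combine into one of width $\sqrt{1+s}+\sqrt{1+t-s}\in[a,2a]$, which is comparable to $p_a$. Therefore
\begin{equation}\label{skeleton}
\mathcal I\lesssim\int_0^tf(s)\,\cD(t)*(\delta+\Omega_s)\,ds+p_a*\int_0^tf(s)(t-s)\big(\Omega_{t-s}+\Omega_{t-s}*\Omega_s\big)\,ds .
\end{equation}

\textbf{The first integral.} If $|x|\le a$ or $|x|\ge2s$, then clearly $\cD(t)*\Omega_s\lesssim\cD(t)$. Otherwise \eqref{means} gives $\cD(t)*\Omega_s\le\cD(t)\log(1+8s^2)$. In all cases $\cD(t)*\Omega_s\lesssim(1+s)^{1/4}\cD(t)$. So the first integral is at most $C\cD(t)\int_0^t(1+\ell)^{-5/4}ds\lesssim\cD(t)$.

\textbf{The second integral, for $\ell\le a$.} By \eqref{harnack}, $p_a*\Omega_b\approx p_a*\Omega_t$ whenever $|b-t|\le2a$. The measure $\Omega_{t-s}*\Omega_s$ is an average of such $\Omega_b$, since it is radial and supported in $t-2\ell\le|x|\le t$. If $s\le a$, then $\Omega_{t-s}$ is itself such an $\Omega_b$. If instead $t-s\le a$, then $(t-s)\,p_a*\Omega_{t-s}\lesssim a\,p_a\le\cD(t)$. As $\int_0^tf\,ds\le4$, this range contributes at most $C(t\,p_a*\Omega_t+\cD(t))\lesssim\Phi(t)$.

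\textbf{The second integral, for $\ell>a$.} This range is empty unless $t>2a$. By \eqref{spheres}, both measures then have densities supported in $|x|\le t$:
\begin{align*}
\int_{\ell>a}f(s)(t-s)\,\Omega_{t-s}\,ds&=\frac{f(t-|x|)}{4\pi|x|}\,\mathbf 1_{\{a<|x|<t-a\}}\le\frac{\mathbf 1_{\{a<|x|<t-a\}}}{|x|\min(|x|,t-|x|)^{3/2}},\\
\int_{\ell>a}f(s)(t-s)\,\Omega_{t-s}*\Omega_s\,ds&=\frac{\mathbf 1_{\{|x|\le t\}}}{8\pi|x|}\int_{\ell>\max(a,\frac{t-|x|}2)}\frac{f(s)}s\,ds\lesssim\frac{\mathbf 1_{\{|x|\le t\}}}{|x|\,(a+t-|x|)^{3/2}} .
\end{align*}
In the last step we used $f(s)/s\le\ell^{-5/2}$. For $|x|\le t/2$ both densities are $O(|x|^{-2})$. For $t/2\le|x|\le t$ we have $a+t-|x|\le t$, and both are bounded by a constant times
\[
t^{-1}(a+t-|x|)^{-\frac32}\le t^{-\frac12}(a+t-|x|)^{-2}\lesssim a^{-1}\cH\le\Phi(x,t).
\]
Hence this range contributes at most $C\,p_a*(|x|^{-2}+\Phi(t))$ to \eqref{skeleton}, which is $O(\Phi(t))$ by Lemma \ref{profile}.
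\end{proof}

\end{document}
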